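\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[textwidth=16cm,hcentering]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{theo}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{lem}[defin]{Lemma}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sw}{\operatorname{Sw}}
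\newcommand{\disc}{\operatorname{disc}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[The conductor exponents of curves]{Wild conductors in toric degenerations and the conductor exponents of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{curves, conductor, wild ramification, Newton polygons}

\begin{abstract}
We determine all the conductor exponents of curves of genus $g\geq 2$ at any finite place of any number field. In particular, the Brumer--Kramer bound is attained by Jacobians in every genus, and over $\Q$ so is every smaller non-negative integer. The proof combines a gluing result for the conductors of curves in toric surfaces with the computation of the wild conductor of some explicit degree $p$ covers of the line.
\end{abstract}

\maketitle

\section{Introduction}

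\stepcounter{subsection}

\subsubsection{} The conductor of a curve over a number field is that of its Jacobian. Its exponent at a finite place is bounded in terms of the genus and the place. After work of Serre \cite{Ser87} and of Lockhart, Rosen and Silverman \cite{LRS93}, the optimal bound for abelian varieties was found by Brumer and Kramer in \cite{BK94}. Let $K$ be a finite extension of $\Q_p$ with absolute ramification index $e$. For an integer $t=\sum r_sp^s$ written in base $p$, we set
\[
w(t)=e\Bigl(pt+(p-1)\sum_{s\geq 0} s\,r_sp^s\Bigr).
\]
By Theorem~6.2 of \cite{BK94}, the conductor exponent of an abelian variety of dimension $g$ over $K$ is at most
\[
B_K(g)=2g+w\bigl(\lfloor 2g/(p-1)\rfloor\bigr).
\]
Our main result is the list of the exponents that occur for curves. Throughout, $[a,b]$ denotes the set of integers between $a$ and $b$. Let
\[
E_K(g)=\begin{cases}
[0,B_K(g)]\setminus\{2g+kp \mid 0<k<e\} & \text{if } p=2g+1,\\
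[0,B_K(g)] & \text{otherwise.}
\end{cases}
\]

\begin{theo}[Theorem~\ref{theo:main}]\label{theo:intro}
Let $g\geq 2$, let $\pp$ be a finite place of a number field $F$ and let $K=F_\pp$. The set of conductor exponents at $\pp$ of the smooth projective curves of genus $g$ over $F$ is $E_K(g)$. This is also the set of conductor exponents of the abelian varieties of dimension $g$ over $K$.
\end{theo}

For $F=\Q$ there is no exceptional value. The exponent of $p$ in the conductor of a curve of genus $g$ over $\Q$ thus takes all the values from $0$ to $B_{\Q_p}(g)$, and no other. The first bounds are listed in Table~\ref{tab:bounds}.

\begin{table}[h]
\centering
\begin{tabular}{cccccc}
\toprule
$g$ & $p=2$ & $p=3$ & $p=5$ & $p=7$ & $p=11$\\
\midrule
2 & 20 & 10 & 9 & 4 & 4\\
3 & 28 & 21 & 11 & 13 & 6\\
4 & 48 & 26 & 18 & 15 & 8\\
5 & 56 & 31 & 20 & 17 & 21\\
\bottomrule
\end{tabular}
\medskip
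\caption{The values of $B_{\Q_p}(g)$ for small $g$.}
\label{tab:bounds}
\end{table}

Brumer and Kramer prove that their bound is attained by an abelian variety. For that question one may take products along the digits of $t$, which is not possible with smooth curves. To our knowledge, it was not known for general $g$ whether a Jacobian attains the bound, and the set of intermediate values had not been determined even for abelian varieties. Related questions have been studied in special families, by B\"orner, Bouw and Wewers for Picard curves in \cite{BBW17} and by Martin for modular abelian varieties in \cite{Mar23}. Formulas for the wild part of the conductor are given in \cite{DDMM23} for hyperelliptic curves at odd primes, and by Spencer in \cite{Spe24, Spe26} for covers of the line of degree less than $p$. Most of our curves are covers of degree exactly $p$.

\subsubsection{} The substitute for a product is a reducible curve of compact type, together with the local constancy of Galois representations in $p$-adic families. This way of producing smooth curves with large wild monodromy is used by Philip in \cite{Phi26} to compute the stability degree of curves. There the deformation takes place in the moduli space, and the resulting curve is defined over a number field that cannot be prescribed. To keep the ground field we degenerate inside a linear system on a toric surface, as in Viro's patchworking \cite{Vir84}. For a convex lattice polygon $\Delta$, let $S(\Delta)$ be the set of conductor exponents of the curves defined over $K$ by non-degenerate polynomials with Newton polygon $\Delta$.

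\begin{theo}[Theorem~\ref{theo:gluing}]
Assume that $\Delta$ is cut into two lattice polygons $\Delta_1$ and $\Delta_2$ by a segment of lattice length $1$. Then we have
\[
S(\Delta_1)+S(\Delta_2)\subset S(\Delta).
\]
\end{theo}

\subsubsection{} The main difficulty is then to find pieces which fit together into a convex polygon and whose conductors fill an interval ending at the Brumer--Kramer bound. We use the triangles
\[
T(a,n)=\conv\{(a,0),(a+n,0),(0,p)\},
\]
where $n$ is a power of $p$ and $p\nmid a(a+n)$. They give curves of genus $(p-1)n/2$.

\begin{theo}[Theorem~\ref{theo:triangle}]
If $n\geq p$, the set $S(T(a,n))$ contains $(p-1)n+w(n)-D$ for all $D\in[0,(p-1)en]$.
\end{theo}

The length $(p-1)en$ of this interval is exactly what is lost when a piece of size $n$ is replaced by $p$ pieces of size $n/p$, so that no gap appears.

\subsubsection{} Section~\ref{sec:degen} contains the gluing result and the passage from the local field to the number field.

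\medskip

Section~\ref{sec:triangles} deals with the triangles $T(a,n)$. We first treat curves that have a regular model with a single non-smooth point, for which the conductor is given by the Deligne--Milnor formula. The other curves we need are reduced to these by a tame base change and a cyclic cover of prime degree.

\medskip

In Section~\ref{sec:application} we show that the exceptional values do not occur and we assemble the pieces, first for odd $p$ and then for $p=2$. We end with a result on prescribing the exponents at several places.

\section{Conductors in degenerating families of toric curves}\label{sec:degen}

\subsection{The conductor exponent}

\subsubsection{} Let $K$ be a finite extension of $\Q_p$ with ring of integers $\OO$, uniformizer $\pi$ and inertia group $I_K$. The valuation $v$ on $\overline K$ is normalized by $v(\pi)=1$, and $e=v(p)$. For an abelian variety $A$ over $K$ and a prime $\ell\neq p$, the conductor exponent of $A$ is
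\[
\ff(A)=\dim V_\ell A/(V_\ell A)^{I_K}+\delta(A),
\]
where $\delta(A)$ is the Swan conductor of $A[\ell]$, or equivalently of $V_\ell A$. Both terms are independent of $\ell$ by \cite{SGA7}, Expos\'e~IX, Section~4. We say that $A$ is \emph{purely additive} if $(V_\ell A)^{I_K}=0$, in which case $\ff(A)=2\dim A+\delta(A)$. If $K'/K$ is tamely ramified with ramification index $\nu$, we have
\begin{equation}\label{eq:tame}
\delta(A_{K'})=\nu\,\delta(A).
\end{equation}
For a smooth, projective and geometrically connected curve $C$, all these notions refer to its Jacobian $J(C)$.

\subsubsection{} We use the following case of Kisin's theorem on local constancy.

\begin{theo}[\cite{Kis99} Theorem~5.1]\label{theo:kisin}
Let $\mathcal A\to U$ be an abelian scheme over a smooth $K$-variety and let $\ell\neq p$. The isomorphism class of the Galois representation $V_\ell\mathcal A_u$ is locally constant for $u\in U(K)$. In particular, so is $\ff(\mathcal A_u)$.
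\end{theo}

\subsection{Gluing Newton polygons}

\subsubsection{} By a polygon we mean a two-dimensional convex polygon in $\R^2$ with vertices in $\Z^2$. The point $(i,k)$ corresponds to the monomial $x^iy^k$. An edge is \emph{primitive} if its only lattice points are its ends. We denote by $g(\Delta)$ the number of interior lattice points of $\Delta$.

\medskip

Let $G$ be a Laurent polynomial with Newton polygon $\Delta$ over a field of characteristic $0$. For a face $\tau$ of $\Delta$, let $G_\tau$ be the sum of the terms of $G$ supported on $\tau$. The polynomial $G$ is \emph{non-degenerate} if $G_\tau=0$ defines a smooth subscheme of $\Gm^2$ whenever $\tau$ is an edge of $\Delta$ or $\Delta$ itself. In that case, the closure $C_G$ of $\{G=0\}$ in the toric surface $Y_\Delta$ is a smooth, projective and geometrically connected curve of genus $g(\Delta)$. It avoids the fixed points of the torus and meets the boundary transversally -- see \cite{Kho77, Kho78}. The non-degenerate polynomials form a non-empty open subscheme $U_\Delta$, defined over $\Q$, of the affine space of coefficients, and the curves $C_G$ form a smooth proper family over $U_\Delta$.

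\begin{defin}
For a polygon $\Delta$ we set $S(\Delta)=\{\ff(C_G)\mid G\in U_\Delta(K)\}$.
\end{defin}

We write $\Delta\simeq\Delta'$ when the two polygons differ by an affine automorphism of $\Z^2$. Then $S(\Delta)=S(\Delta')$. If $g(\Delta)=0$, we have $S(\Delta)=\{0\}$.

\begin{lem}\label{lem:global}
Let $\pp$ be a place of a number field $F$ with $F_\pp=K$. Every element of $S(\Delta)$ is the conductor exponent at $\pp$ of $C_G$ for some $G\in U_\Delta(F)$.
\end{lem}
\begin{proof}
As $U_\Delta$ is open in an affine space, $U_\Delta(F)$ is dense in $U_\Delta(K)$. We conclude by Theorem~\ref{theo:kisin}.
\end{proof}

\subsubsection{} We now come to the gluing result. The family in the proof is the one of Viro's patchworking -- see \cite{Vir84} and Chapter~11 of \cite{GKZ94}.

\begin{theo}\label{theo:gluing}
Let $\Delta$, $\Delta_1$ and $\Delta_2$ be polygons such that $\Delta=\Delta_1\cup\Delta_2$ and $\Delta_1\cap\Delta_2$ is a primitive edge of both $\Delta_1$ and $\Delta_2$. Then $g(\Delta)=g(\Delta_1)+g(\Delta_2)$ and
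\[
S(\Delta_1)+S(\Delta_2)\subset S(\Delta).
\]
\end{theo}
\begin{proof}
The first assertion is clear. We can assume that the common edge $\tau_0$ joins $(0,0)$ to $(0,1)$, with $\Delta_1\subset\{i\leq 0\}$ and $\Delta_2\subset\{i\geq 0\}$. Let $G_1\in U_{\Delta_1}(K)$ and $G_2\in U_{\Delta_2}(K)$, with curves $C_1$ and $C_2$. Multiplying a polynomial, or the variable $y$, by an element of $K^\times$ does not change its curve. Since $\tau_0$ is primitive, we can thus assume that $(G_1)_{\tau_0}=(G_2)_{\tau_0}=1+y$. We set
\[
G_\varepsilon(x,y)=G_1(x,y)+G_2(\varepsilon x,y)-(1+y).
\]

\medskip

Let $\mathcal Y$ be the toric threefold over $K$ attached to the polyhedron
\[
\{(i,k,z)\in\R^3\mid (i,k)\in\Delta,\ z\geq\max(0,i)\},
\]
where the third coordinate is the exponent of $\varepsilon$. The map $\varepsilon\colon\mathcal Y\to\A^1$ is flat and projective. Its fibers away from $0$ are $Y_\Delta$. Its fiber at $0$ is the reduced union of $Y_{\Delta_1}$ and $Y_{\Delta_2}$ along the boundary curve attached to $\tau_0$. The polynomial $G_\varepsilon$ is a section of the polarization of $\mathcal Y$ which restricts to $G_1$ and $G_2$ on these two components. Its zero scheme $\mathcal C$ is therefore flat and proper over $\A^1$. The fiber $\mathcal C_0$ is the union of $C_1$ and $C_2$, which meet only at the point $y=-1$ of the common boundary curve.

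\medskip

This point lies in the chart $\Spec K[u,u',y^{\pm1}]$ of $\mathcal Y$, with $u=x^{-1}$ and $u'=\varepsilon x$. There we have $\varepsilon=uu'$ and $G_\varepsilon\equiv 1+y$ modulo $(u,u')$. So $u$ and $u'$ are local coordinates on $\mathcal C$. The point is thus a node of $\mathcal C_0$, and it is isolated in the non-smooth locus of $\mathcal C\to\A^1$. By properness, $\mathcal C_\varepsilon$ is smooth for all but finitely many $\varepsilon$.

\medskip

An edge $\tau$ of $\Delta$ is an edge of $\Delta_1$, an edge of $\Delta_2$, or the union of an edge $\tau_1$ of $\Delta_1$ and an edge $\tau_2$ of $\Delta_2$. We view $(G_\varepsilon)_\tau$ as a polynomial in one variable. In the first two cases it is separable for $\varepsilon\neq 0$. In the last case its $\varepsilon$-adic Newton polygon has two sides, with separable residual polynomials $(G_1)_{\tau_1}$ and $(G_2)_{\tau_2}$, so it is separable over $K(\varepsilon)$. Hence there is a Zariski open neighborhood $W$ of $0$ in $\A^1$ such that $G_\varepsilon\in U_\Delta$ for all $\varepsilon\in W\setminus\{0\}$.

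\medskip

The curve $\mathcal C_W\to W$ is semi-stable with fibers of compact type. By \cite{BLR90}, Theorem~9.4.1 and Example~9.2.8, the scheme $\Pic^0_{\mathcal C_W/W}$ is an abelian scheme whose fiber at $0$ is $J(C_1)\times J(C_2)$. For a small enough $\varepsilon\in K^\times$, Theorem~\ref{theo:kisin} gives $\ff(C_{G_\varepsilon})=\ff(C_1)+\ff(C_2)$.
\end{proof}

\section{The case of triangles}\label{sec:triangles}

\subsection{Regular models with one non-smooth point}

\subsubsection{} The Deligne--Milnor formula states that, at an isolated non-smooth point of a regular flat $\OO$-scheme, the Milnor number is the total dimension of the vanishing cycles, that is, the sum of their dimension and their Swan conductor. In relative dimension $1$ it is a theorem of Orgogozo \cite{Org03}, who deduces it from the conductor formula of Bloch \cite{Blo87}. We need the following consequence.

\begin{lem}\label{lem:milnor}
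Let $X$ be a regular, flat and projective model over $\OO$ of a smooth and geometrically connected curve $C$. Assume that $X$ is smooth over $\OO$ outside one point $o$, and that near $o$ it is a hypersurface $G=0$ in $\A^2_\OO$, with $o$ the origin of the special fiber. Assume also that the geometric special fiber is a union of $r$ rational curves, each homeomorphic to its normalization, which meet only at $o$. Then $C$ is purely additive and
\[
\ff(C)=\mu-r+1,\qquad\text{where }\mu=\operatorname{length}\OO[[x,y]]/(G,\partial_xG,\partial_yG).
\]
\end{lem}
\begin{proof}
Let $\overline X$ be the geometric special fiber. It is reduced, so $\Pic^0(\overline X)$ is the identity component of the geometric special fiber of the N\'eron model of $J(C)$, by \cite{BLR90}, Theorem~9.5.4. This group is unipotent by our assumptions. Hence $C$ is purely additive and $H^1(\overline X,\F_\ell)=0$. The module $\Phi$ of vanishing cycles at $o$ sits in an exact sequence
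\[
0\longrightarrow H^1(C_{\overline K},\F_\ell)\longrightarrow\Phi\longrightarrow H^2(\overline X,\F_\ell)\longrightarrow H^2(C_{\overline K},\F_\ell)\longrightarrow 0,
\]
whose last two terms are unramified, of dimensions $r$ and $1$. The total dimension of $\Phi$ is thus $\ff(C)+r-1$, and it is equal to $\mu$ by the Deligne--Milnor formula.
\end{proof}

In our examples the algebra $Z=\OO[[x,y]]/(G,\partial_xG)$ is finite and free over $\OO$. Then $\mu$ is the valuation of the norm of $\partial_yG$. In other words, it is the sum of the values of $v(\partial_yG)$ at the $\overline K$-points of $Z$, counted with multiplicities.

\subsubsection{} Let $M\geq 2$ be an integer with $p\nmid M-1$, and let
\[
N_M=\conv\{(0,0),(M,0),(1,p)\}.
\]
The two slanted edges of $N_M$ are primitive, and Pick's formula gives $g(N_M)=(p-1)M/2$. The interior lattice points are the $(i,k)$ such that
\begin{equation}\label{eq:interior}
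0<k<p,\qquad i\geq 1,\qquad p(i-1)<(p-k)(M-1).
\end{equation}
The regular model below lies in a toric scheme over $\OO$, like those of \cite{Dok21}. It does not have normal crossings, but its special fiber is reduced.

\begin{prop}\label{prop:normal}
Let $Q\in\OO[x]$ be a monic Eisenstein polynomial of degree $M$ and let $d=v(\disc Q)$. Let $(i,k)$ be an interior lattice point of $N_M$ and let $c\in K$. Assume that
\[
\theta=v(c)+\frac{i-1}{M}-\frac{(p-k)d}{pM}\in\Q\cup\{\infty\}
\]
is positive and different from $e$. Then $G=xy^p+cx^iy^k-Q(x)$ is non-degenerate, the curve $C_G$ is purely additive, and
\[
\delta(C_G)=(p-1)(d-M+1)+pM\min(e,\theta).
\]
\end{prop}

Note that $\theta$ is the valuation of $cx^iy^k/(xy^p)$ when $v(x)=1/M$ and $v(y)=d/(pM)$.

\begin{proof}
We have $d\geq M-1$, so \eqref{eq:interior} and $\theta>0$ give $v(c)\geq 1$. The reduction of $G$ is thus
\[
\overline G=x(y^p-x^{M-1}).
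\]
The normal fan of $N_M$ has rays $(0,1)$, $(p,-1)$ and $(-p,1-M)$. We refine it by adding the ray $(1,0)$, and we let $X$ be the zero scheme of $G$ in the corresponding projective toric scheme over $\OO$. The coefficients of $G$ at the vertices $(1,p)$ and $(M,0)$ are units, so $X$ avoids the two fixed sections attached to these vertices. It is therefore covered by the following three charts.
\begin{itemize}
\item The chart $\Spec\OO[x,y]$. Since $p\nmid M-1$, the curve $\overline G=0$ is smooth outside the origin $o$.
\item The chart $\Spec\OO[u,z]$ with $u=y^{-1}$ and $z=xy^p$. There $\overline G=z(1-z^{M-1}u^{pM})$, which defines a smooth curve.
\item The chart of the ray $(-p,1-M)$. It is isomorphic to $\Gm\times\A^1$, with first coordinate $y^px^{1-M}$. The special fiber of $X$ is the smooth curve on which this coordinate is $1$.
\end{itemize}
So $X$ is flat over $\OO$ and smooth outside $o$. It is regular at $o$ because $v(G(0,0))=1$. Its generic fiber is then regular, hence smooth. As $Q$ is separable and the other two edges are primitive, $G$ is non-degenerate, and $X$ is a model of $C_G$. The special fiber has two components, a projective line and the closure of $y^p=x^{M-1}$. They satisfy the assumptions of Lemma~\ref{lem:milnor}. Hence $C_G$ is purely additive and $\ff(C_G)=\mu-1$.

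\medskip

Modulo $\pi$, the ideal $(G,\partial_xG)$ is $(x^M,y^p-Mx^{M-1})$, which has colength $pM$. The sequence $G,\partial_xG,\pi$ is thus regular in $\OO[[x,y]]$, and $Z$ is free of rank $pM$ over $\OO$. Let $(x,y)$ be a $\overline K$-point of $Z$, so that $v(x)>0$ and $v(y)>0$. The relation $x\partial_xG-G=0$ reads
\[
xQ'(x)-Q(x)=(i-1)cx^iy^k.
\]
The right-hand side has valuation greater than $1$, and $xQ'-Q$ is a unit multiple of an Eisenstein polynomial of degree $M$. This forces $v(x)=1/M$. The non-zero terms of $Q'(x)$ then have distinct valuations modulo $\Z$. So $v(Q'(x))$ is the same as at a root of $Q$, namely $d/M$. Now $y$ satisfies
\[
\partial_xG=y^p+icx^{i-1}y^k-Q'(x)=0.
\]
Since $\theta>0$, the Newton polygon of this equation in $y$ has a single side, and $v(y)=d/(pM)$. Finally, we have $\partial_yG=pxy^{p-1}+kcx^iy^{k-1}$, where $k$ is a unit. As $\theta\neq e$, we get
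\[
v(\partial_yG)=\frac1M+\frac{(p-1)d}{pM}+\min(e,\theta).
\]
Summing over the $pM$ points gives $\mu=p+(p-1)d+pM\min(e,\theta)$. The formula follows from $\delta(C_G)=\mu-1-(p-1)M$.
\end{proof}

\begin{rem}
Take $K=\Q_p$, $c=0$ and $Q=x^{p^s}-p$ with $s\geq 1$. We find that the curve $xy^p=x^{p^s}-p$, of genus $p^s(p-1)/2$, attains the Brumer--Kramer bound. For instance, the exponent of $3$ in the conductor of the plane quartic $xy^3=x^3-3$ is $21$.
\end{rem}

\subsection{The triangles $T(a,n)$}

\subsubsection{} Let $n=p^s$ with $s\geq 0$ and let $a$ be an integer with $p\nmid a(a+n)$. The triangle $T(a,n)$ has two primitive edges and $(p-1)n/2$ interior lattice points. Up to equivalence it depends only on $n$ and on $a$ modulo $p$. We set $j_0=esn$, so that
\[
w(n)=(p-1)j_0+pen.
\]
In the next result, the freedom in the choice of the valuation $u$ is what allows us to reach every value of $\sigma$.

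\begin{prop}\label{prop:block}
Let $j$ and $\sigma$ be integers, with $0<\sigma\leq pen$, which satisfy one of the following conditions.
\begin{itemize}
\item[$(i)$] We have $j=j_0$ and $\sigma=pen$.
\item[$(ii)$] We have $j=j_0$ and $p\nmid\sigma$.
\item[$(iii)$] The prime $p$ is odd, $s\geq 1$, $j=j_0-1$ and $\sigma\equiv-1\bmod p$.
\end{itemize}
Then $(p-1)n+(p-1)j+\sigma$ belongs to $S(T(a,n))$.
\end{prop}
\begin{proof}
We first define the curve. Let $(i,k)$ be an interior lattice point of $T(a,n)$. In case $(iii)$ we take $k=2$. This is possible because the section of the triangle at height $2$ has non-integral ends and length $n(p-2)/p\geq 1$. The integer
\[
\kappa=pi-(p-k)(a+n)
\]
is prime to $p$. In case $(i)$ we set $u=1$ and $c=0$. In the other two cases, $\sigma+(p-k)j$ is prime to $p$: as $p\mid j_0$, it is congruent to $\sigma$ in case $(ii)$ and to $1$ in case $(iii)$. We can thus choose an integer $u\geq 1$ prime to $p$ and an element $c\in K^\times$ such that
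\begin{equation}\label{eq:choice}
pn\,v(c)+\kappa u-(p-k)j=\sigma.
\end{equation}
In cases $(i)$ and $(ii)$ we set $P=x^n-\pi^u$. In case $(iii)$, let $r$ be the integer with $0<r<n$ and $ru\equiv j\bmod n$. It is prime to $p$, and we set
\[
P=x^n+bx^r-\pi^u,\qquad b=\pi^{(j+(n-r)u)/n}.
\]
In all cases, the polynomial
\[
G=y^p+cx^iy^k-x^aP(x)
\]
has Newton polygon $T(a,n)$.

\medskip

We now bring a cover of this curve to the form of Proposition~\ref{prop:normal}. Let $m$ be a prime with $m\nmid u$ and $am\equiv-1\bmod p$, and let $M=mn$. We have $M-1\equiv m(a+n)\not\equiv 0\bmod p$. As $u$ is prime to $pM$, there is an integer $\nu\geq 1$ such that
\[
\nu u=1+\alpha M\qquad\text{with }\alpha\in p\Z.
\]
Let $K'$ be obtained from $K$ by adjoining a root $\rho$ of $\rho^\nu=\pi$ and the $m$-th roots of unity. It is a tame extension with ramification index $\nu$, uniformizer $\rho$ and normalized valuation $v'=\nu v$. We make the substitution
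\[
x=(\rho^\alpha X)^m,\qquad y=\rho^{\alpha(M-1)/p}\,(\rho^\alpha X)^{(am+1)/p}\,Y.
\]
It defines a cyclic \'etale cover of degree $m$ of the torus over $K'$, and it transforms $\rho^{-\alpha M}x^{-a}G$ into
\[
\widetilde G=XY^p+c'X^{i'}Y^k-Q(X),\qquad Q(X)=\rho^{-\alpha M}P(\rho^{\alpha m}X^m),
\]
for some $c'\in K'$ and $i'\in\Z$. The induced affine map on exponents sends $T(a,n)$ onto $N_M$, so $(i',k)$ is an interior point of $N_M$.

\medskip

In cases $(i)$ and $(ii)$ we have $Q=X^M-\rho$. In case $(iii)$ we have $Q=X^M+b'X^{mr}-\rho$ with
\[
v'(b')=\nu v(b)-\alpha m(n-r)=\frac{\nu j+n-r}{n}>0.
\]
So $Q$ is Eisenstein. At a root of $Q$, the term $MX^{M-1}$ of $Q'$ has valuation $(m\nu j_0+M-1)/M$. The term $mrb'X^{mr-1}$, when it is present, has the smaller valuation $(m\nu j+M-1)/M$. In all cases we get
\[
d=v'(\disc Q)=m\nu j+M-1.
\]
Let us compute the number $\theta$ attached to $\widetilde G$ over $K'$. If $v'(X)=1/M$ and $v'(Y)=d/(pM)$, the relation $y^p=\rho^{\alpha M}x^aXY^p$ and the choice of $\nu$ give
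\[
v(x)=\frac un,\qquad v(y)=\frac{(a+n)u+j}{pn}.
\]
In cases $(ii)$ and $(iii)$ we thus have, by \eqref{eq:choice},
\[
\theta=v'(cx^iy^{k-p})=\frac{\nu}{pn}\bigl(pn\,v(c)+\kappa u-(p-k)j\bigr)=\frac{\nu\sigma}{pn},
\]
which lies strictly between $0$ and $v'(p)=\nu e$. In case $(i)$ we have $\theta=\infty$. Proposition~\ref{prop:normal} applies in all cases. The polynomial $\widetilde G$ is non-degenerate, its curve $\widetilde C$ is purely additive over $K'$, and
\begin{equation}\label{eq:cover}
\delta(\widetilde C)=m\nu\bigl((p-1)j+\sigma\bigr).
\end{equation}

\medskip

It remains to descend. The curve $G=0$ is smooth in the torus, since its \'etale cover $\widetilde G=0$ is. The polynomial $P$ is separable, since $Q$ is. So $G$ is non-degenerate, and we set $C=C_G$. As $V_\ell J(C)$ embeds in $V_\ell J(\widetilde C)$ compatibly with $I_{K'}$, the curve $C$ is purely additive.

\medskip

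The function $x$ has exactly one zero and one pole on $C$. They are the rational points given by the two slanted edges, and both have order $p$. The cyclic cover $\widetilde C\to C_{K'}$ is therefore totally ramified at these two points, and it restricts to an \'etale cover $\widetilde U\to U$ of their complement. The direct image of $\F_m$ under this cover is an iterated extension of $m$ copies of the constant sheaf $\F_m$, because the regular representation of $\Z/m\Z$ over $\F_m$ is unipotent. By additivity of the Swan conductor over $K'$ we get
\[
\sum_q(-1)^q\Sw H^q_c(\widetilde U_{\overline K},\F_m)=m\sum_q(-1)^q\Sw H^q_c(U_{\overline K},\F_m).
\]
The removed points are rational, and the $H^0$ and $H^2$ of the complete curves are unramified. So this equality reads $\delta(\widetilde C)=m\,\delta(C_{K'})$. By \eqref{eq:tame} and \eqref{eq:cover} we obtain $\delta(C)=(p-1)j+\sigma$, and $\ff(C)=(p-1)n+\delta(C)$ has the required value.
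\end{proof}

\subsubsection{} We can now prove the main result of this section. The prime $2$ needs one more family of curves.

\begin{theo}\label{theo:triangle}
Let $n=p^s$ with $s\geq 1$ and let $a$ be prime to $p$. For all $D\in[0,(p-1)en]$ we have
\[
(p-1)n+w(n)-D\in S(T(a,n)).
\]
\end{theo}
\begin{proof}
If $D=0$ or $p\nmid D$, we apply case $(i)$ or $(ii)$ of Proposition~\ref{prop:block} with $\sigma=pen-D$. If $D$ is a positive multiple of $p$ and $p$ is odd, we apply case $(iii)$ with $\sigma=pen-D+p-1$.

\medskip

Assume now that $p=2$ and that $D$ is even with $2\leq D\leq en$. We can take $a=1$. The integer $j=j_0+1-D$ is odd and satisfies $0<j<j_0$. Write $j=nq+r$ with $0<r<n$ and let
\[
Q=x^n+\pi^{q+1}x^r-\pi,\qquad R=(x-1)Q.
\]
The polynomial $Q$ is Eisenstein and $r$ is odd, so $v(\disc Q)=n-1+\min(j_0,j)=n-1+j$. As $Q(1)$ is a unit, this is also $v(\disc R)$. Let $C$ be the curve $y^2=R(x)$. After replacing $x$ by $x+1$, this equation is non-degenerate with Newton polygon $T(1,n)$.

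\medskip

Consider the Weierstrass model of $C$ over $\OO$ given by $G=y^2-R(x)$. It is smooth along the section at infinity, because $R$ is monic of odd degree. Since $R'\equiv x^n$ modulo $\pi$, its only non-smooth point is the origin, where it is regular as $v(R(0))=1$. Its special fiber is a reduced, purely inseparable cover of the line. So Lemma~\ref{lem:milnor} applies, with a single component. The algebra $Z$ is defined by $R'(x)=0$ and $y^2=R(x)$, and it is free of rank $2n$. Summing $v(2y)$ over its points we get
\[
\ff(C)=\mu=2en+v(\disc R)=2en+n-1+j=n+w(n)-D.\qedhere
\]
\end{proof}

For $n=1$ we have the following statement, in which
\[
\Sigma=\{\sigma\in[1,pe]\mid p\nmid\sigma\text{ or }\sigma=pe\}.
\]

\begin{lem}\label{lem:unit}
If $p$ is odd, the set $S(T(1,1))$ contains $0$ and $p-1+\Sigma$.
\end{lem}
\begin{proof}
The values $p-1+\sigma$ are given by cases $(i)$ and $(ii)$ of Proposition~\ref{prop:block}. For the value $0$, take $G=y^p+xy+x-x^2$. Completing the square in $x$ gives the equation $z^2=4y^p+(y+1)^2$, whose right-hand side is separable modulo $p$. So $G$ is non-degenerate and $C_G$ has good reduction.
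\end{proof}

\section{An application to the conductor exponents of curves}\label{sec:application}

We fix $g\geq 2$ and set $t=\lfloor 2g/(p-1)\rfloor$. Let $S_g$ be the union of the sets $S(\Delta)$ over the polygons $\Delta$ which have $g(\Delta)=g$ and lie in the strip $0\leq k\leq p$. We will show that $S_g=E_K(g)$.

\subsection{The exceptional values}

\subsubsection{} We start with the necessary condition.

\begin{lem}\label{lem:necessary}
Let $A$ be an abelian variety of dimension $g$ over $K$. Then $\ff(A)\in E_K(g)$.
\end{lem}
\begin{proof}
We have $\ff(A)\leq B_K(g)$ by Theorem~6.2 of \cite{BK94}, and $\ff(A)\leq 2g$ if $\delta(A)=0$. We can thus assume that $p=2g+1$ and $\delta(A)>0$. Let $\ell$ be a prime which generates $(\Z/p^2\Z)^\times$. The $p$-Sylow subgroups of $\GL_{p-1}(\F_\ell)$ have order $p$ and act irreducibly on $\F_\ell^{p-1}$. So the wild inertia group acts on $A[\ell]$ through a group of order $p$, with no non-zero fixed vector. In particular, $A$ is purely additive.

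\medskip

Let $K'$ be the maximal tame subextension of $K(A[\ell])/K$, with ramification index $\nu$. The extension $K(A[\ell])/K'$ is cyclic and totally ramified of degree $p$. Its ramification break $b$ is either prime to $p$ or equal to $p\nu e/(p-1)$ -- see \cite{FV02}, Chapter~III, (2.3). By \eqref{eq:tame} we have $\nu\,\delta(A)=(p-1)b$. Hence $\delta(A)$ is prime to $p$ or equal to $pe$, and $\ff(A)=2g+\delta(A)$ lies in $E_K(g)$.
\end{proof}

\subsection{Assembling the pieces}

\subsubsection{} Besides the triangles $T(a,n)$ we use, for $h\geq 0$, the triangle
\[
H_h=\conv\{(0,0),(2h+1,0),(0,2)\},
\]
for which $g(H_h)=h$. For $h\geq 1$ it is obtained by gluing to $H_{h-1}$, along a primitive edge, a triangle equivalent to $T_0=\conv\{(1,0),(3,0),(0,2)\}$. Moreover, for $0\leq h\leq g$, we can glue to $H_h$ the triangle
\[
\conv\{(2h+1,0),(0,2),(2(g-h)+1,2)\}\simeq H_{g-h},
\]
and the result is a trapezoid of height $2$. Theorem~\ref{theo:gluing} thus gives
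\begin{equation}\label{eq:hyper}
S(H_{h-1})+S(T_0)\subset S(H_h)\qquad\text{and}\qquad S(H_h)+S(H_{g-h})\subset S_g.
\end{equation}

\begin{lem}\label{lem:hyperodd}
If $p$ is odd, we have $[0,2h]\subset S(H_h)$ for all $h\geq 0$, and $p-1+\Sigma\subset S(H_{(p-1)/2})$.
\end{lem}
\begin{proof}
The elliptic curves $y^2=x^3-x$, $y^2=x(x-1)(x-\pi)$ and $y^2=x^3-\pi^2x$ have conductor exponents $0$, $1$ and $2$. So $[0,2]\subset S(T_0)$, and the first assertion follows from \eqref{eq:hyper}. After exchanging the coordinates, $H_{(p-1)/2}$ is the union of $T(1,1)$ and of $\conv\{(0,0),(1,0),(0,p)\}$, which has no interior lattice point. The second assertion then follows from Theorem~\ref{theo:gluing} and Lemma~\ref{lem:unit}.
\end{proof}

\subsubsection{} Let us write $2g=(p-1)t+2h$, so that $h=0$ if $p=2$ and $0\leq 2h\leq p-3$ otherwise. We call \emph{admissible} a sequence $(n_1,\dots,n_r)$ of powers of $p$ with sum $t$, where we require $n_l\geq 2$ for all $l$ if $p=2$.

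\begin{lem}\label{lem:chain}
Let $(n_1,\dots,n_r)$ be admissible. There are integers $a_l$ with $p\nmid a_l(a_l+n_l)$, and $a_l=1$ whenever $n_l=1$, such that
\[
[0,2h]+\sum_{l=1}^rS(T(a_l,n_l))\subset S_g.
\]
\end{lem}
\begin{proof}
If $p=2$, we take $a_l=1+n_1+\dots+n_{l-1}$. The triangles $T(a_l,n_l)$ then subdivide the triangle $\conv\{(1,0),(2g+1,0),(0,2)\}$ along primitive edges, and we apply Theorem~\ref{theo:gluing} repeatedly.

\medskip

Let $p$ be odd. We construct polygons $\Delta_0\subset\dots\subset\Delta_r$ of the form
\[
\conv\{(0,p-2h-1),(2,0),(\beta,0),(\gamma,p),(0,p)\},
\]
with $\beta\geq 2$, $\gamma\geq 0$ and $\beta-\gamma$ congruent to $1$ or $2$ modulo $p$. The last condition ensures that the edge from $(\beta,0)$ to $(\gamma,p)$ is primitive. For $\Delta_0$ we take $\beta=2$ and $\gamma=0$. Then $\Delta_0\simeq H_h$, so $[0,2h]\subset S(\Delta_0)$ by Lemma~\ref{lem:hyperodd}. To pass from $\Delta_{l-1}$ to $\Delta_l$ we glue a triangle along this edge.
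\begin{itemize}
\item If $n_l=1$ and $\beta-\gamma\equiv 2$, we replace $\gamma$ by $\gamma+1$. The added triangle is equivalent to $T(-2,1)\simeq T(1,1)$, and the new value of $\beta-\gamma$ is $1$ modulo $p$.
\item Otherwise we replace $\beta$ by $\beta+n_l$. The added triangle is equivalent to $T(\beta-\gamma,n_l)$. The class of $\beta-\gamma$ modulo $p$ is unchanged if $n_l\geq p$, and it goes from $1$ to $2$ if $n_l=1$.
\end{itemize}
We have $g(\Delta_r)=h+(p-1)t/2=g$, and we conclude by Theorem~\ref{theo:gluing}.
\end{proof}

This gives the large exponents.

\begin{prop}\label{prop:high}
The set $S_g$ contains $[2g+pet,B_K(g)]$ if $p$ is odd, and $[g(6e+2),B_K(g)]$ if $p=2$.
\end{prop}
\begin{proof}
To an admissible sequence we attach the integer $W=2g+\sum_lw(n_l)$. By Lemma~\ref{lem:chain}, Theorem~\ref{theo:triangle} and Lemma~\ref{lem:unit}, the set $S_g$ contains $W$. By the same results, if some term $n$ of the sequence is at least $p$, it contains the whole interval $[W-(p-1)en,W]$. On the other hand, we have
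\[
w(n)-p\,w(n/p)=(p-1)en.
\]
So replacing $n$ by $p$ terms equal to $n/p$ changes $W$ into the lower end of this interval.

\medskip

We start with the sequence given by the expansion of $t$ in base $p$, for which $W=B_K(g)$. We split its terms one at a time, until they are all equal to $1$ if $p$ is odd and to $2$ if $p=2$. The final value of $W$ is $2g+pet$ in the first case and $g(6e+2)$ in the second.
\end{proof}

\subsubsection{} We turn to the small exponents, beginning with the odd primes.

\begin{prop}\label{prop:odd}
If $p$ is odd, we have $E_K(g)\subset S_g$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:hyperodd} we have $[0,2g]\subset S(H_g)\subset S_g$, which settles the case $t=0$. Let $t\geq 1$ and $g'=g-(p-1)/2$. By the same lemma and \eqref{eq:hyper} we have
\[
p-1+\Sigma+[0,2g']\subset S_g.
\]
If $g'=0$, then $E_K(g)=[0,2g]\cup(2g+\Sigma)$ and we are done. The set $\Sigma$ contains $1$ and $pe$, and it does not omit two consecutive integers between them. So, if $g'\geq 1$, we get $[0,2g+pe]\subset S_g$. This settles the case $t=1$.

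\medskip

Let $t\geq 2$, so that $2g+pe\geq 2p$. By Proposition~\ref{prop:high} it remains to show that $S_g$ contains $[2p,2g+pet]$. The set $\Sigma$ contains $1$, $2$, $pe-1$ and $pe$. We have $\Sigma+\{1,2\}=[2,pe+2]$ and $\Sigma+\{pe-1,pe\}=[pe,2pe]$, so $\Sigma+\Sigma=[2,2pe]$. By induction, for $q\geq 2$ the sums of $q$ elements of $\Sigma$ fill the interval $[q,qpe]$.

\medskip

We apply Lemma~\ref{lem:chain} to the sequence $(1,\dots,1)$. By Lemma~\ref{lem:unit} we can choose a value in $p-1+\Sigma$ on $q$ of the triangles and the value $0$ on the others. This gives
\[
[qp,\,q(p-1+pe)+2h]\subset S_g\qquad\text{for }2\leq q\leq t.
\]
As $(q+1)p\leq q(2p-1)+1$, there is no gap between two consecutive intervals. Their union is $[2p,2g+pet]$.
\end{proof}

For the even prime we use elliptic curves.

\begin{prop}\label{prop:two}
If $p=2$, we have $E_K(g)\subset S_g$.
\end{prop}
\begin{proof}
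By Proposition~\ref{prop:high} we have to show that $[0,g(6e+2)]\subset S_g$. Here $T_0=T(1,2)$, so $S(T_0)$ contains $[4e+2,6e+2]$ by Theorem~\ref{theo:triangle}. It also contains $0$. Indeed, the curve $y^2+xy=x^3+x$ has discriminant $-63$, and it is isomorphic to $y^2=x^3+x^2/4+x$.

\medskip

Every elliptic curve over $K$ has a non-degenerate equation with Newton polygon $H_1$. Tate's algorithm and the formula of Ogg and Saito -- see \cite{Sil94}, Sections~IV.9 and IV.11, and \cite{Sai88} -- give the following values, where $1\leq q\leq e$.
\[
\begin{array}{lccc}
\toprule
\text{Equation} & \text{Type} & v(\disc) & \ff\\
\midrule
y^2+xy=x^3+\pi & \mathrm{I}_1 & 1 & 1\\
y^2+\pi y=x^3 & \mathrm{IV} & 4 & 2\\
y^2+\pi y=x^3+\pi x & \mathrm{III} & 4 & 3\\
y^2+\pi^qy=x^3+\pi & \mathrm{II} & 4q & 4q\\
\bottomrule
\end{array}
\]
So $S(H_1)$ contains both $S'=[0,3]\cup\{4,8,\dots,4e\}$ and $S''=[4e+2,6e+2]$. Two consecutive elements of $S'$ differ by at most $2e+1$, which is the cardinality of $S''$. We thus have
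\[
S'+S'\supset[0,4e+3],\qquad S'+S''=[4e+2,10e+2],\qquad S''+S''=[8e+4,12e+4],
\]
so that $S(H_1)+S(H_1)\supset[0,12e+4]$. By \eqref{eq:hyper}, the set $S_g$ contains every sum of two elements of $S(H_1)$ and $g-2$ elements of $S(T_0)$. Taking the latter in $\{0,6e+2\}$ gives all of $[0,g(6e+2)]$.
\end{proof}

\subsection{Curves over number fields}

\subsubsection{} We now have everything needed for Theorem~\ref{theo:intro}.

\begin{theo}\label{theo:main}
Let $g\geq 2$, let $\pp$ be a place of a number field $F$ above a prime $p$, and let $K=F_\pp$. For an integer $f$, the following statements are equivalent.
\begin{itemize}
\item[$(i)$] We have $f\in E_K(g)$.
\item[$(ii)$] There is an abelian variety of dimension $g$ over $K$ with conductor exponent $f$.
\item[$(iii)$] There is a smooth, projective and geometrically connected curve of genus $g$ over $F$ with conductor exponent $f$ at $\pp$.
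\end{itemize}
Furthermore, the curve in $(iii)$ can be chosen with a non-constant map to $\PP^1_F$ of degree at most $p$. In particular, it can be chosen hyperelliptic if $p=2$.
\end{theo}
\begin{proof}
Taking the Jacobian shows that $(iii)$ implies $(ii)$, and $(ii)$ implies $(i)$ by Lemma~\ref{lem:necessary}. Let $f\in E_K(g)$. By Propositions~\ref{prop:odd} and \ref{prop:two} we have $f\in S(\Delta)$ for a polygon $\Delta$ with $g(\Delta)=g$ which lies in the strip $0\leq k\leq p$. Lemma~\ref{lem:global} provides $G\in U_\Delta(F)$ such that $C_G$ has conductor exponent $f$ at $\pp$. The function $x$ has degree at most $p$ on this curve.
\end{proof}

\subsubsection{} Finally, the exponents at different places can be prescribed together, at the cost of a field extension when $g$ is large.

\begin{cor}\label{cor:several}
Let $g\geq 2$ and let $\mathcal P$ be a finite set of finite places of a number field $F$. For each $\pp\in\mathcal P$, let $f_\pp\in E_{F_\pp}(g)$. There is a finite extension $F'/F$, totally split at the places of $\mathcal P$, and a curve of genus $g$ over $F'$ with conductor exponent $f_\pp$ at every place above each $\pp\in\mathcal P$. If $g\leq 5$, one can take $F'=F$.
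\end{cor}
\begin{proof}
Let $\mathcal H$ be the Hilbert scheme over $F$ of tricanonically embedded smooth curves of genus $g$. It is smooth and geometrically irreducible by \cite{DM69}. By Theorems~\ref{theo:kisin} and \ref{theo:main}, the curves with conductor exponent $f_\pp$ form a non-empty open subset $\Omega_\pp$ of $\mathcal H(F_\pp)$. By Th\'eor\`eme~1.3 of \cite{MB89}, there is a finite extension $F'/F$, totally split at $\mathcal P$, and a point of $\mathcal H(F')$ which lies in $\Omega_\pp$ under every $F$-embedding $F'\to F_\pp$. This proves the first assertion.

\medskip

Let $g\leq 5$. The set $\Omega_\pp$ is Zariski dense in $\mathcal H_{F_\pp}$. It thus contains a curve which is not hyperelliptic if $g\geq 3$, and not trigonal if $g=5$. According to its genus, this curve is given over $F_\pp$ by an equation $y^2=R(x)$ with $R$ of degree $6$, by a quartic in $\PP^2$, by a quadric and a cubic in $\PP^3$, or by three quadrics in $\PP^4$. We approximate the coefficients by elements of $F$ at all the places of $\mathcal P$ at once, and we apply Theorem~\ref{theo:kisin}.
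\end{proof}

\begin{rem}
We do not know whether one can take $F'=F$ for every $g$. Our polygons depend on $p$, so the proof of Theorem~\ref{theo:main} treats one residue characteristic at a time.
\end{rem}

\begin{thebibliography}{DDMM23}

\bibitem[Blo87]{Blo87} S.~Bloch, \emph{Cycles on arithmetic schemes and Euler characteristics of curves}, in Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. 46, Part 2, Amer. Math. Soc., 1987, 421--450.

\bibitem[BBW17]{BBW17} M.~B\"orner, I.~I.~Bouw and S.~Wewers, \emph{Picard curves with small conductor}, arXiv:1701.01986.

\bibitem[BLR90]{BLR90} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[BK94]{BK94} A.~Brumer and K.~Kramer, \emph{The conductor of an abelian variety}, Compositio Math. 92 (1994), 227--248.

\bibitem[DM69]{DM69} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969), 75--109.

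\bibitem[Dok21]{Dok21} T.~Dokchitser, \emph{Models of curves over discrete valuation rings}, Duke Math. J. 170 (2021), 2519--2574.

\bibitem[DDMM23]{DDMM23} T.~Dokchitser, V.~Dokchitser, C.~Maistret and A.~Morgan, \emph{Arithmetic of hyperelliptic curves over local fields}, Math. Ann. 385 (2023), 1213--1322.

\bibitem[FV02]{FV02} I.~B.~Fesenko and S.~V.~Vostokov, \emph{Local fields and their extensions}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem[GKZ94]{GKZ94} I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[SGA7]{SGA7} A.~Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 I)}, Lecture Notes in Math. 288, Springer, 1972.

\bibitem[Kho77]{Kho77} A.~G.~Khovanskii, \emph{Newton polyhedra and toroidal varieties}, Funct. Anal. Appl. 11 (1977), 289--296.

\bibitem[Kho78]{Kho78} A.~G.~Khovanskii, \emph{Newton polyhedra and the genus of complete intersections}, Funct. Anal. Appl. 12 (1978), 38--46.

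\bibitem[Kis99]{Kis99} M.~Kisin, \emph{Local constancy in $p$-adic families of Galois representations}, Math. Z. 230 (1999), 569--593.

\bibitem[LRS93]{LRS93} P.~Lockhart, M.~Rosen and J.~H.~Silverman, \emph{An upper bound for the conductor of an abelian variety}, J. Algebraic Geom. 2 (1993), 569--601.

\bibitem[Mar23]{Mar23} K.~Martin, \emph{Local conductor bounds for modular abelian varieties}, arXiv:2302.13127.

\bibitem[MB89]{MB89} L.~Moret-Bailly, \emph{Groupes de Picard et probl\`emes de Skolem II}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989), 181--194.

\bibitem[Org03]{Org03} F.~Orgogozo, \emph{Conjecture de Bloch et nombres de Milnor}, Ann. Inst. Fourier 53 (2003), 1739--1754.

\bibitem[Phi26]{Phi26} S.~Philip, \emph{Finite monodromy groups in degenerating families and the stability degree of curves}, arXiv preprint, August 2026.

\bibitem[Sai88]{Sai88} T.~Saito, \emph{Conductor, discriminant, and the Noether formula of arithmetic surfaces}, Duke Math. J. 57 (1988), 151--173.

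\bibitem[Ser87]{Ser87} J.-P.~Serre, \emph{Sur les repr\'esentations modulaires de degr\'e $2$ de $\operatorname{Gal}(\overline{\Q}/\Q)$}, Duke Math. J. 54 (1987), 179--230.

\bibitem[Sil94]{Sil94} J.~H.~Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Springer, 1994.

\bibitem[Spe24]{Spe24} H.~Spencer, \emph{Wild conductor exponents of curves}, arXiv:2409.12688.

\bibitem[Spe26]{Spe26} H.~Spencer, \emph{Simply branched covers of curves and wild conductor exponents}, arXiv:2607.24454.

\bibitem[Vir84]{Vir84} O.~Ya.~Viro, \emph{Gluing of plane real algebraic curves and constructions of curves of degrees $6$ and $7$}, in Topology (Leningrad, 1982), Lecture Notes in Math. 1060, Springer, 1984, 187--200.

\end{thebibliography}

\end{document}
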